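\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Wb}{\mathsf{Wb}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\wb}{\mathsf{wb}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Random Quadratic Transportation Costs:\\ a Short Proof by Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
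\maketitle

\begin{abstract}
Huesmann, Goldman and Trevisan proved that, in dimension at least three, the quadratic cost of transporting a Poisson point process to the uniform measure on a large cube is unchanged at leading order if mass may travel for free along the boundary. We give a short and self-contained proof of their theorem. It covers all the stationary random measures they consider, includes the existence of the limits, and needs only a variance bound.

The idea is to cut off the Kantorovich potentials of the usual problem and to test them against an optimal plan of the boundary problem. The resulting error is negligible because the normalized potential converges to a harmonic function with null Neumann data.
\end{abstract}

\section{Introduction}

The Euclidean assignment problem asks for the cheapest bijection between two families of $n$ points in $\R^d$, the price of a pair being the $p$-th power of its distance. Its linear relaxation is the optimal transport problem \cite{Vil}. This makes sense for any two measures of equal mass, and can therefore also be used to compare a random sample with the law from which it is drawn. We study this comparison for $p=2$.

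In the plane, fluctuations of the sample produce a logarithmic correction to the cost \cite{AKT,CLPS,AST}. For $d\ge3$ the typical transport distance is of the order of the spacing between points, and the classical approach is to subdivide space into small cubes \cite{BB,DSS,GT21}. Transporting inside each cube separately leads to an upper bound. For a lower bound one must allow mass to enter and leave through the faces, as in the boundary problem of Figalli and Gigli \cite{FG}. Two constants arise in this way:
\begin{equation}\label{eq:constants}
 \overline{\sfc}(2,d)=\lim_{L\to\infty}\frac{\EE\big[\W^2_{Q_L}(\mu)\big]}{L^d},
 \qquad
 \underline{\sfc}(2,d)=\lim_{L\to\infty}\frac{\EE\big[\Wb^2_{Q_L}(\mu)\big]}{L^d}.
\end{equation}
Here $\mu$ is a Poisson point process of unit intensity and $Q_L$ is a cube of side $L$. The quantity $\W^2_{Q_L}(\mu)$ is the quadratic cost between $\mu$ restricted to $Q_L$ and the uniform measure of the same mass, and $\Wb^2_{Q_L}(\mu)$ is the corresponding boundary cost (see Section~\ref{sec:notation}). The following result, which we recall only as motivation, is assembled in \cite[Theorem 1.1]{HGT} from \cite{BB,DSS,GT24}.

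\begin{theorem}\label{thm:known}
Let $\lambda$ be a probability measure on $\R^d$ with absolutely continuous part $\lambda_a$. Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $d\ge5$ and $\lambda$ has a finite moment of some order $q>2d/(d-2)$;
\item $d\ge3$ and $\lambda$ has a H\"older density, bounded away from $0$ and $\infty$, on a bounded connected domain that is convex or of class $C^2$.
\end{enumerate}
If $a_n$ is the expected quadratic cost between $\lambda$ and the empirical measure of $n$ independent samples of $\lambda$, then
\begin{equation*}
 \underline{\sfc}(2,d)\int_{\R^d}\lambda_a^{1-2/d}\le\liminf_{n\to\infty}n^{2/d}a_n
 \le\limsup_{n\to\infty}n^{2/d}a_n\le\overline{\sfc}(2,d)\int_{\R^d}\lambda_a^{1-2/d}.
\end{equation*}
\end{theorem}

\subsection{Main result}

Conjectures that such upper and lower constants agree go back to \cite{BB,DSS}. Our purpose is to give a simple proof of the following theorem of Huesmann, Goldman and Trevisan \cite[Theorem 1.2]{HGT}, by which $n^{2/d}a_n$ converges.

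\begin{theorem}\label{thm:poisson}
Let $d\ge3$. The limits in \eqref{eq:constants} exist, are finite, and satisfy
\begin{equation*}
 \underline{\sfc}(2,d)=\overline{\sfc}(2,d).
\end{equation*}
\end{theorem}

We also recover their general statement for stationary random measures \cite[Theorem 4.3]{HGT}. This is Theorem~\ref{thm:general} below, where their bounds on moments of all orders are replaced by a bound on the variance.

Two recent works build on \cite{HGT}. Xu \cite{Xu} uses the general statement as an input to settle the quadratic bipartite problem for $d\ge5$. Huesmann and Wachtel \cite{HW} show, for every exponent $p\ge1$, that the lower constant equals both the constant of \cite{DSS} and the stationary cost of \cite{HS}; for the comparison with the upper constant they rely on \cite{HGT}. We are not aware of a proof of Theorem~\ref{thm:poisson} other than the original one.

\subsection{Comments on the proof technique}

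Since $\Wb\le\W$, the issue is to bound $\W$ by $\Wb$. In \cite{HGT} an optimal boundary plan is repaired near the boundary until it becomes a competitor for $\W$. We go in the opposite direction: we start from the optimal \emph{potentials} for $\W$, and we never have to modify a plan.

\subsubsection*{Deterministic bound}
Rescale to a probability measure $\nu$ on the unit cube and write $\W^2=\int u\,dx-\int v\,d\nu$, where $u(x)-v(y)\le|x-y|^2$ and $u$ has zero mean. Multiplying both potentials by a Lipschitz cut-off changes this constraint only by a term of order $|u(x)||x-y|$. We split the potentials into a part vanishing on the boundary and a part supported in a layer of width $1/m$. The first is tested against the boundary plan, the second against the optimal plans of the small cubes that make up the layer. The error is of order $\|u\|_{L^2}\W$.

It remains to see that $\|u\|_{L^2}\ll\W$. Suppose that the polynomial moments of $\nu$ differ from those of the Lebesgue measure by much less than $\W$. A Taylor expansion then shows that every weak limit of $u/\W$ in $H^1$ solves the homogeneous Neumann problem. Hence the limit is zero, and Rellich's theorem concludes.

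\subsubsection*{Application to the random setting}
The outcome, Theorem~\ref{thm:deterministic}, holds for every $\nu$, and its remainder is a weighted sum of squares of linear statistics of $\nu$. We can therefore simply take expectations. For the Poisson process the remainder is of order $L^{-d}$, while $\W^2$ is of order $L^{-2}$. The layer contributes a fraction at most $2d/m$ of the cost.

\subsubsection*{Further comments}
Two ideas are taken from \cite{HGT}: to isolate a boundary layer by a cut-off, and to control the resulting error by the $L^2$ norm of a potential. There the potential is that of the boundary problem, and its smallness comes from the quantitative stability theory of Delalande and M\'erigot \cite{DM}, applied to a competitor glued at an intermediate scale. Here this is replaced by the compactness argument of Lemma~\ref{lem:flat}. We also have no need for duality or displacement bounds for the boundary problem, for weighted Poincar\'e inequalities, or for exceptional events.

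The linearization behind Lemma~\ref{lem:flat} is that of \cite{CLPS,AST}, and the lemma can be seen as a soft, global relative of the harmonic approximation theorem of \cite{GHO}. Adjusting boundary values by a cut-off is a standard device in $\Gamma$-convergence \cite{DalM}. The existence of the limits is quoted in \cite{HGT} from \cite{MT,CGPT}. We include a proof, which follows the subadditive scheme of \cite{BB,GT21} and is short once the potentials are at hand.

\subsection{Further questions}
\begin{enumerate}[i)]
\item The proof of Lemma~\ref{lem:flat} uses that the displacement is a linear function of $\nabla u$, which is special to $p=2$. We do not treat other exponents, for which the equality of the constants is listed as open in \cite{HW}.
\item The compactness argument gives no rate of convergence. Sharp rates would presumably require much finer information on the potential.
\end{enumerate}

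\subsection{Structure of the paper}
Section~\ref{sec:notation} defines the costs and lists the textbook facts that we use. Section~\ref{sec:deterministic} proves two inequalities for an arbitrary measure on the unit cube. Section~\ref{sec:random} averages them and deduces Theorems~\ref{thm:general} and~\ref{thm:poisson}.

\section{Notation and basic facts}\label{sec:notation}

We set $Q_L=[0,L)^d$ and $Q=Q_1$, and by a cube we mean a translate of some $Q_L$. A fixed hyperplane is almost surely not charged by our random measures, so open cubes would give the same expected costs. We denote by $|A|$ and $\chi_A$ the Lebesgue measure and the indicator function of $A$. The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are those of $L^2(Q)$ and $C(\overline Q)$.

\subsection{Transport costs}
Let $R$ be a cube and $\nu$ a measure with $\nu(R)<\infty$. A \emph{plan} is a measure $\gamma$ on $R\times R$ whose first marginal (variable $x$) has constant density $\nu(R)/|R|$ and whose second marginal (variable $y$) is the restriction of $\nu$ to $R$. Minimizing over plans, we define
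\begin{equation*}
 \W_R^2(\nu)=\min_\gamma\int|x-y|^2\,d\gamma,\qquad
 \Wb_R^2(\nu)=\min_\gamma\int\sfb_R(x,y)^2\,d\gamma,
\end{equation*}
where, as in \cite{HGT},
\begin{equation*}
 \sfb_R(x,y)^2=\min\big\{|x-y|^2,\ \dist(x,R^c)^2+\dist(y,R^c)^2\big\}.
\end{equation*}
Clearly $\Wb_R^2(\nu)\le\W_R^2(\nu)\le\operatorname{diam}(R)^2\nu(R)$. Both costs are homogeneous of degree one in the mass and of degree two under dilations.

\subsection{Classical tools}
Apart from Rademacher's theorem, we use the following facts.
\begin{enumerate}[(F1)]
\item The minima above are attained. If $\nu$ is a probability measure on $Q$, there are continuous functions $u,v$ on $\overline Q$ such that
\begin{equation}\label{eq:duality}
 u(x)=\min_{y\in\overline Q}\big\{v(y)+|x-y|^2\big\},\qquad
 \W_Q^2(\nu)=\int_Qu\,dx-\int_Qv\,d\nu .
\end{equation}
See \cite[Theorems 4.1 and 5.10]{Vil}.
\item The quadratic cost between two measures of equal finite mass on a fixed compact set is jointly continuous under weak convergence. See \cite[Corollary 6.11]{Vil}.
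\item Polynomials are dense in $C(\overline Q)$ and in $H^1(Q)$, and the embedding $H^1(Q)\subset L^2(Q)$ is compact. If $f\in H^1(Q)$ has zero mean, then $\|f\|_2\le\pi^{-1}\|\nabla f\|_2$.
\end{enumerate}

\section{Deterministic results}\label{sec:deterministic}

In this section $m\ge1$ is a fixed integer and $\nu$ is a probability measure on $Q$. We abbreviate $\W_R=\W_R(\nu)$, $\W=\W_Q(\nu)$ and $\Wb=\Wb_Q(\nu)$. Let $\cQ_m$ be the partition of $Q$ into $m^d$ cubes of side $1/m$. Let $\cQ_m^\partial$ consist of those whose closure meets $\partial Q$; there are at most $2dm^{d-1}$ of them. We put
\begin{equation*}
 \rho=\sum_{R\in\cQ_m}\frac{\nu(R)}{|R|}\chi_R,\qquad
 \sfe(\phi)=\int_Q\phi\,d\nu-\int_Q\phi\,dx,
\end{equation*}
and note that $0\le\rho\le m^d$. All remainders will be expressed through the \emph{discrepancy} $D=D(\nu)\ge0$, defined by
\begin{equation}\label{eq:D}
 D^2=m^d\sum_{R\in\cQ_m}\sfe(\chi_R)^2+\sum_{k\in\N_0^d}2^{-(k_1+\dots+k_d)}\,\sfe\big(x_1^{k_1}\cdots x_d^{k_d}\big)^2 .
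\end{equation}
The first term equals $\|\rho-1\|_2^2$. Hence
\begin{equation}\label{eq:D-controls}
 \|\rho-1\|_2\le D,\qquad |\sfe(\phi)|\le C_\phi D\quad\text{for every polynomial }\phi,
\end{equation}
with $C_\phi$ independent of $\nu$.

\subsection{Potentials and subadditivity}

Fix $u,v$ as in \eqref{eq:duality}. Adding the same constant to both, we arrange that $\int_Qu\,dx=0$. The function $u$ is $2\sqrt d$-Lipschitz, and
\begin{equation}\label{eq:constraint}
 u(x)-v(y)\le|x-y|^2\quad\text{for all }x,y\in\overline Q;\qquad\text{in particular }u\le v.
\end{equation}
Let $\gamma$ be an optimal plan for $\W$. By \eqref{eq:duality}, equality holds in \eqref{eq:constraint} for $\gamma$-a.e.\ $(x,y)$, and then $x$ maximizes $u-|\cdot-y|^2$. The first marginal of $\gamma$ is the Lebesgue measure, so $x$ is almost always an interior point at which $u$ is differentiable. This gives Brenier's relation and, with (F3), a first bound on $u$:
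\begin{equation}\label{eq:brenier}
 \nabla u(x)=2(x-y)\quad\gamma\text{-a.e.},\qquad \|\nabla u\|_2=2\W,\qquad \|u\|_2\le\W .
\end{equation}

For $R\in\cQ_m$, let $\gamma_R$ be an optimal plan for $\W_R$. Its marginals are the restrictions to $R$ of $\rho\,dx$ and $\nu$.

\begin{lemma}[subadditivity]\label{lem:sub}
We have $\W\le\big(\sum_{R\in\cQ_m}\W_R^2\big)^{1/2}+D$.
\end{lemma}

\begin{proof}
Integrate \eqref{eq:constraint} against $\sum_{R\in\cQ_m}\gamma_R$. By \eqref{eq:D-controls} and \eqref{eq:brenier},
\begin{equation*}
 \W^2=\Big(\int_Qu\rho\,dx-\int_Qv\,d\nu\Big)+\int_Qu(1-\rho)\,dx\le\sum_{R\in\cQ_m}\W_R^2+D\W .
\end{equation*}
If $\W>D$, it follows that $(\W-D)^2\le\W(\W-D)\le\sum_R\W_R^2$. Otherwise there is nothing to prove.
\end{proof}

\subsection{Flatness of the potential}

The last bound in \eqref{eq:brenier} improves when the discrepancy is small compared with the transport distance.

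\begin{lemma}[flatness]\label{lem:flat}
For every $\tau>0$ there is $\theta\in(0,1]$, independent of $\nu$, such that
\begin{equation*}
 D<\theta\W\qquad\Longrightarrow\qquad\|u\|_2\le\tau\W\quad\text{and}\quad\|u\|_\infty\le\tau .
\end{equation*}
\end{lemma}

\begin{proof}
Otherwise there are probability measures $\nu_n$ for which the conclusion fails, while $\W_n>0$ and $D_n/\W_n\to0$. Here the index $n$ marks the objects associated with $\nu_n$.

Since $\W_n\le\sqrt d$, we have $D_n\to0$. By \eqref{eq:D-controls} and the density of polynomials, $\nu_n$ converges weakly to the Lebesgue measure on $\overline Q$. Thus $\W_n\to0$ by (F2). The functions $u_n$ are uniformly Lipschitz and tend to $0$ in $L^2(Q)$ by \eqref{eq:brenier}, so $\|u_n\|_\infty\to0$.

By \eqref{eq:brenier}, the sequence $u_n/\W_n$ is bounded in $H^1(Q)$. Along a subsequence it converges, weakly in $H^1(Q)$ and strongly in $L^2(Q)$, to a function $U$ with zero mean. For a polynomial $\phi$, Taylor's formula and \eqref{eq:brenier} give
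\begin{equation*}
 \sfe_n(\phi)=\int\big(\phi(y)-\phi(x)\big)\,d\gamma_n=-\frac12\int_Q\nabla\phi\cdot\nabla u_n\,dx+O_\phi(\W_n^2).
\end{equation*}
Divide by $\W_n$ and let $n\to\infty$. Since $|\sfe_n(\phi)|\le C_\phi D_n=o(\W_n)$, we obtain
\begin{equation*}
 \int_Q\nabla\phi\cdot\nabla U\,dx=0 .
\end{equation*}
By density we may take $\phi=U$. So $U$ is constant, and therefore $U=0$. Along the subsequence, both $\|u_n\|_2/\W_n$ and $\|u_n\|_\infty$ tend to $0$, a contradiction.
\end{proof}

\subsection{Comparison with the boundary cost}

\begin{theorem}\label{thm:deterministic}
For every $\eps\in(0,1)$ there is $C=C(d,m,\eps)<\infty$ such that every probability measure $\nu$ on $Q$ satisfies
\begin{equation}\label{eq:deterministic}
 (1-\eps)\W^2\le\Wb^2+\sum_{R\in\cQ_m^\partial}\W_R^2+CD^2 .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1 (Reduction to a flat potential).}
Write $S=\big(\sum_{R\in\cQ^\partial_m}\W_R^2\big)^{1/2}$. Let $\theta$ be given by Lemma~\ref{lem:flat} for $\tau=\eps/(5m^{d+2})$, and set $C=\theta^{-2}$. If $D\ge\theta\W$ or $S\ge\W$, then \eqref{eq:deterministic} is trivial. We may thus assume that
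\begin{equation}\label{eq:reduction}
 \max\{\Wb,S,D\}\le\W,\qquad\|u\|_2\le\tau\W,\qquad\|u\|_\infty\le m^{-2}.
\end{equation}

\smallskip\noindent\emph{Step 2 (Cut-off).}
Define
\begin{equation*}
 \delta(x)=\dist(x,Q^c),\qquad\xi=\big(\min\{1,m\delta\}\big)^2,\qquad\eta=1-\xi .
\end{equation*}
Both $\xi$ and $\eta$ are $2m$-Lipschitz with values in $[0,1]$. For $\zeta\in\{\xi,\eta\}$ and $x,y\in Q$, we deduce from \eqref{eq:constraint} that
\begin{equation}\label{eq:cutoff}
\begin{split}
 \zeta(x)u(x)-\zeta(y)v(y)&=\zeta(y)\big(u(x)-v(y)\big)+\big(\zeta(x)-\zeta(y)\big)u(x)\\
 &\le|x-y|^2+2m|u(x)|\,|x-y| .
\end{split}
\end{equation}

\smallskip\noindent\emph{Step 3 (The bulk).}
We claim that for $\zeta=\xi$ the distance may be replaced by $\sfb=\sfb_Q(x,y)$:
\begin{equation}\label{eq:cutoff-b}
 \xi(x)u(x)-\xi(y)v(y)\le\sfb^2+2m|u(x)|\,\sfb .
\end{equation}
If $\sfb=|x-y|$, this is \eqref{eq:cutoff}. If not, then $\sfb^2=\delta(x)^2+\delta(y)^2$. We have $\xi\le m\delta$ and $\xi\le m^2\delta^2$, and also $-v\le-u\le m^{-2}$ by \eqref{eq:constraint} and \eqref{eq:reduction}. Hence
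\begin{equation*}
 \xi(x)u(x)\le m\delta(x)|u(x)|\le m|u(x)|\,\sfb,\qquad-\xi(y)v(y)\le\delta(y)^2\le\sfb^2,
\end{equation*}
which proves the claim. Integrating \eqref{eq:cutoff-b} against an optimal plan for $\Wb$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:bulk}
 \int_Q\xi u\,dx-\int_Q\xi v\,d\nu\le\Wb^2+2m\|u\|_2\Wb .
\end{equation}

\smallskip\noindent\emph{Step 4 (The boundary layer).}
The function $\eta$ vanishes on the cubes of $\cQ_m\setminus\cQ_m^\partial$, where $\delta\ge1/m$. Integrate \eqref{eq:cutoff} with $\zeta=\eta$ against $\sum_{R\in\cQ_m^\partial}\gamma_R$. The Cauchy--Schwarz inequality and $\rho\le m^d$ give
\begin{equation}\label{eq:layer}
 \int_Q\eta u\rho\,dx-\int_Q\eta v\,d\nu\le S^2+2m^{1+d/2}\|u\|_2S .
\end{equation}

\smallskip\noindent\emph{Step 5 (Conclusion).}
By \eqref{eq:D-controls}, $\int_Q\eta u(1-\rho)\,dx\le\|u\|_2D$. Add this inequality to \eqref{eq:bulk} and \eqref{eq:layer}. Since $\xi+\eta=1$, the left-hand sides sum to $\W^2$ by \eqref{eq:duality}. Using \eqref{eq:reduction}, we conclude that
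\begin{equation*}
 \W^2\le\Wb^2+S^2+5m^{1+d/2}\tau\W^2\le\Wb^2+S^2+\eps\W^2 .\qedhere
\end{equation*}
\end{proof}

\section{Application to random optimal transport}\label{sec:random}

\begin{assumption}\label{ass}
The random Borel measure $\mu$ on $\R^d$ has the following properties.
\begin{enumerate}[i)]
\item Its law is invariant under translations.
\item $\EE[\mu(A)]<\infty$ for every bounded Borel set $A$.
\item There are $\alpha\in[0,d-2)$ and $K<\infty$ such that, for all $L\ge1$ and all Borel functions $\phi:Q_L\to[0,1]$,
\begin{equation}\label{eq:variance}
 \Var\Big(\int_{Q_L}\phi\,d\mu\Big)\le KL^{d+\alpha}.
\end{equation}
\end{enumerate}
\end{assumption}

The hypotheses of \cite[Theorem 4.3]{HGT} bound the centered moments of every order $q$, and \eqref{eq:variance} is the case $q=2$. For the Poisson process of unit intensity the variance equals $\int_{Q_L}\phi^2\,dx\le L^d$, so the assumption holds with $\alpha=0$ whenever $d\ge3$. Theorem~\ref{thm:poisson} is therefore a special case of the next result. The other example in \cite{HGT}, the occupation measure of Brownian interlacements in dimension $d\ge5$, has $\alpha=2$.

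For $L>0$ we define the finite quantities
\begin{equation*}
 \w(L)=L^{-d}\,\EE\big[\W^2_{Q_L}(\mu)\big],\qquad\wb(L)=L^{-d}\,\EE\big[\Wb^2_{Q_L}(\mu)\big].
\end{equation*}

\begin{theorem}\label{thm:general}
Under Assumption~\ref{ass}, $\w(L)$ and $\wb(L)$ converge to the same finite limit as $L\to\infty$.
\end{theorem}

By i) and ii), the measure $\EE[\mu]$ is a constant multiple of the Lebesgue measure. If the constant is zero, then $\mu=0$ almost surely and the theorem is trivial. Otherwise we divide $\mu$ by it, so from now on $\EE[\mu(A)]=|A|$. We set
\begin{equation*}
 \beta=(d-2-\alpha)/2>0 .
\end{equation*}
The next lemma is the averaged form of Lemma~\ref{lem:sub} and Theorem~\ref{thm:deterministic}. It is proved in Section~\ref{sec:averaging}.

\begin{lemma}\label{lem:averaged}
For every integer $m\ge1$ and every $\eps\in(0,1)$ there are finite constants $C_m$ and $C_{m,\eps}$, depending also on $d$ and $K$, such that for all $L\ge1$
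\begin{align}
 \sqrt{\w(L)}&\le\sqrt{\w(L/m)}+C_mL^{-\beta},\label{eq:av-sub}\\
 (1-\eps)\w(L)&\le\wb(L)+\frac{2d}{m}\,\w(L/m)+C_{m,\eps}L^{-2\beta}.\label{eq:av-main}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Step 1 (Convergence of $\w$).}
First, $\w$ is continuous. Indeed, for fixed $\ell>0$ we have $\mu(\partial Q_\ell)=0$ almost surely, and then $\W^2_{Q_{\ell'}}(\mu)\to\W^2_{Q_\ell}(\mu)$ as $\ell'\to\ell$ by (F2). For $\ell'\le2\ell$ these costs are dominated by the integrable variable $4d\ell^2\mu(Q_{2\ell})$.

Let $\mathcal N=\{2^i3^j:i,j\in\N_0\}$. We iterate \eqref{eq:av-sub} with $m\in\{2,3\}$. The side length at least doubles at each step, so the errors are bounded by a geometric series. This gives a constant $C$ such that
\begin{equation}\label{eq:iterate}
 \sqrt{\w(n\ell)}\le\sqrt{\w(\ell)}+C\ell^{-\beta}\qquad\text{for all }n\in\mathcal N,\ \ell\ge1 .
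\end{equation}
Since $\log3/\log2$ is irrational, the numbers $j\log3$, $j\in\N_0$, are dense modulo $\log2$. As is well known, this implies that the ratio of consecutive elements of $\mathcal N$ tends to $1$.

Fix $\ell\ge1$. For $L\ge\ell$, let $n_L$ be the largest element of $\mathcal N$ not exceeding $L/\ell$. Then $L/n_L\ge\ell$, and $L/n_L\to\ell$ as $L\to\infty$. Applying \eqref{eq:iterate} with $n_L$ and $L/n_L$, and using the continuity of $\w$, we find
\begin{equation*}
 \limsup_{L\to\infty}\sqrt{\w(L)}\le\sqrt{\w(\ell)}+C\ell^{-\beta}<\infty .
\end{equation*}
Taking the lower limit as $\ell\to\infty$ shows that $\w(L)$ has a finite limit $\sfc$.

\smallskip\noindent\emph{Step 2 (Conclusion).}
Let $L\to\infty$ in \eqref{eq:av-main}, with $m$ and $\eps$ fixed. Since $\wb\le\w$,
\begin{equation*}
 \Big(1-\eps-\frac{2d}{m}\Big)\sfc\le\liminf_{L\to\infty}\wb(L)\le\limsup_{L\to\infty}\wb(L)\le\sfc .
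\end{equation*}
It remains to let $\eps\to0$ and $m\to\infty$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:averaged}}\label{sec:averaging}

Let $\kappa=\mu(Q_L)/L^d$. Define a random probability measure $\nu$ on $Q$ by
\begin{equation*}
 \kappa\,\nu(A)=L^{-d}\mu(LA)\qquad\text{for Borel }A\subseteq Q,
\end{equation*}
choosing for $\nu$ the Lebesgue measure when $\kappa=0$. We use the notation of Section~\ref{sec:deterministic} for this $\nu$. By homogeneity of the costs and stationarity, for every $R\in\cQ_m$,
\begin{equation}\label{eq:scaling}
 L^2\EE[\kappa\W^2]=\w(L),\quad L^2\EE[\kappa\Wb^2]=\wb(L),\quad L^2\EE[\kappa\W_R^2]=m^{-d}\w(L/m).
\end{equation}

To estimate the discrepancy, take a Borel function $\phi:Q\to[0,1]$ and put
\begin{equation*}
 Y_\phi=\kappa\int_Q\phi\,d\nu-\int_Q\phi\,dx=L^{-d}\int_{Q_L}\phi(x/L)\,d\mu(x)-\int_Q\phi\,dx .
\end{equation*}
This variable is centered, so $\EE[Y_\phi^2]\le KL^{\alpha-d}$ by \eqref{eq:variance}. Since $Y_1=\kappa-1$, we have the two identities
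\begin{equation*}
 \sfe(\phi)=Y_\phi-Y_1\int_Q\phi\,d\nu,\qquad\kappa\,\sfe(\phi)=Y_\phi-Y_1\int_Q\phi\,dx .
\end{equation*}
Multiplying them gives $\kappa\,\sfe(\phi)^2\le(|Y_\phi|+|Y_1|)^2$, and therefore $\EE[\kappa\,\sfe(\phi)^2]\le4KL^{\alpha-d}$. All the test functions in \eqref{eq:D} take values in $[0,1]$, and their weights add up to $m^{2d}+2^d$. Hence
\begin{equation}\label{eq:D-mean}
 L^2\EE[\kappa D^2]\le4K(m^{2d}+2^d)L^{-2\beta}.
\end{equation}

Now multiply the inequality of Lemma~\ref{lem:sub} by $L\sqrt\kappa$ and take norms in $L^2(\PP)$. By \eqref{eq:scaling} and \eqref{eq:D-mean}, this yields \eqref{eq:av-sub}. Similarly, multiply \eqref{eq:deterministic} by $L^2\kappa$ and take expectations. Since $\cQ_m^\partial$ has at most $2dm^{d-1}$ elements, this yields \eqref{eq:av-main}.\qed

\end{document}
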